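\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Average Density of States for Wigner Matrices\\ without Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maltsev and Schlein proved that the expected density of states of a Hermitian Wigner matrix with regular entries converges to the semicircle law on intervals of arbitrarily small length. We give a short proof which uses neither universality nor a Wegner estimate. The theorem is reduced to the local semicircle law by integrating by parts along a vector field that translates the eigenvalues near a given energy at small cost. The argument needs less regularity than the original one, and it is uniform up to the spectral edges.
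\end{abstract}

\section{Introduction}

In the bulk of the spectrum of an $N\times N$ Wigner matrix, neighbouring eigenvalues are at distance of order $1/N$. On much larger scales, the density of the eigenvalues concentrates around the semicircle law. On smaller scales there is no concentration, but the expected density may still converge. This paper is about that convergence, for the following ensembles.

\begin{definition}\label{def}
A \emph{Hermitian Wigner matrix} is an $N\times N$ matrix $H=H^*=(h_{jk})$ with
\[
h_{jk}=N^{-1/2}(x_{jk}+iy_{jk})\quad (j<k),\qquad h_{jj}=N^{-1/2}x_{jj},
\]
where the real variables $x_{jk},y_{jk},x_{jj}$ are independent and centered. The $x_{jk},y_{jk}$ share one law, of variance $1/2$, and the $x_{jj}$ share another, of variance $1$. Neither law depends on $N$. We call $H$ \emph{subgaussian} if $\E\,e^{\nu x_{jk}^2}<\infty$ for some $\nu>0$ and all $j\le k$.
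\end{definition}

Let $\mu_1,\dots,\mu_N$ be the eigenvalues of $H$, and let $\cN(I)$ count those in an interval $I$. Wigner's theorem \cite{W} says that their empirical distribution converges weakly, in probability, to $\rho_{sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. Shorter scales are described by the Stieltjes transforms
\[
m_N(z)=\frac1N\tr\frac1{H-z},\qquad m_{sc}(z)=\int\frac{\rho_{sc}(x)}{x-z}\,dx .
\]
Recall that $|m_{sc}|\le1$, that $1/m_{sc}=-z-m_{sc}$, and that $m_{sc}$ extends continuously to the closed upper half plane, with $\im m_{sc}(E)=\pi\rho_{sc}(E)$.

\medskip

Erd\H{o}s, Schlein and Yau \cite{ESY} showed that $m_N(E+i\eta)$ is close to $m_{sc}(E+i\eta)$ in the bulk as soon as $N\eta$ is large. We quote this \emph{local semicircle law} in the form given by Cacciapuoti, Maltsev and Schlein \cite[Theorem 1(i), with $q=3$]{CMS}. For a subgaussian Hermitian Wigner matrix there are constants $C,K_0,N_0$ such that
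\[
\P\Big(|m_N(E+i\eta)-m_{sc}(E+i\eta)|\ge \frac{u}{N\eta}\Big)\le \frac{C}{u^3}
\]
for all $u>0$, $N\ge N_0$, $|E|\le2$ and $K_0/N\le\eta\le1$. Writing $\|\cdot\|_q$ for the $L^q(\P)$ norm and integrating the tail, we have in the same range
\begin{equation}\label{eq:local}
\|m_N(E+i\eta)-m_{sc}(E+i\eta)\|_2\le\frac{C}{N\eta}.
\end{equation}
The local law does not decide what happens as $\eta\to0$. It holds, for example, for entries taking two values, and then $\E\im m_N(E+i\eta)$ tends to $0$ or to $\infty$ at every $E$.

\medskip

Maltsev and Schlein \cite{MS} proved that regularity of the off-diagonal entries changes the picture. If $H$ is subgaussian and these entries have a density $h$ with
\begin{equation}\label{eq:MS}
\int\Big|\frac{h'}{h}\Big|^6h<\infty,\qquad\int\Big|\frac{h''}{h}\Big|^2h<\infty,
\end{equation}
then $\E\im m_N(E+i\eta)$ converges to $\pi\rho_{sc}(E)$ in the bulk, when first $\eta\to0$ and then $N\to\infty$. Their proof has two parts. The first is a bound of order $N$ on the derivative of $\E\im m_N$ in $E$. It rests on the Wegner estimates of \cite{ESY,MS2} and on a long analysis of singular integrals involving the eigenvalues of a minor. The second is universality at fixed energy \cite{EPRSY,TV,ERSTVY}, which identifies the limit on the scale $1/N$. Bourgade and Huang \cite{BH} have recently found another route to universality, through loop equations. It gives weak convergence on the scale $1/N$, and so does not replace the first part.

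\medskip

We dispense with both parts. Apart from textbook facts, (\ref{eq:local}) is the only input in the proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $H$ be a subgaussian Hermitian Wigner matrix. Suppose that the variables $x_{jk},y_{jk}$, $j<k$, have a locally absolutely continuous density $h$ with
\begin{equation}\label{eq:ass}
\int\Big|\frac{h'(x)}{h(x)}\Big|^p\,h(x)\,dx<\infty\qquad\text{for some }p>2 .
\end{equation}
Then
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\ \sup_{|E|\le2}\ \sup_{0<\eta\le1}\big|\E\im m_N(E+i\eta)-\im m_{sc}(E+i\eta)\big|=0 .
\end{equation}
In particular, the $\liminf$ and the $\limsup$ of $\E\im m_N(E+i\eta)$ as $\eta\to0$ both converge to $\pi\rho_{sc}(E)$ as $N\to\infty$, uniformly in $|E|\le2$.
\end{theorem}

Since (\ref{eq:MS}) implies (\ref{eq:ass}), this contains \cite[Theorem 1.2]{MS}. As there, no regularity is required of the diagonal entries. We also recover \cite[Corollary 1.3]{MS}.

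\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm:main},
\[
\lim_{N\to\infty}\ \sup_I\Big|\frac{\E\,\cN(I)}{N|I|}-\frac1{|I|}\int_I\rho_{sc}(x)\,dx\Big|=0,
\]
where $I$ ranges over all subintervals of $[-2,2]$ of positive length.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\delta_N$ be the double supremum in (\ref{eq:main}), and take $N$ so large that it is finite. The mean eigenvalue distribution has no atom at any $E\in[-2,2]$, because its mass there is at most $\eta\,\E\im m_N(E+i\eta)\le\eta(1+\delta_N)$ for all $0<\eta\le1$. Stieltjes inversion therefore gives
\[
\frac{\E\,\cN(I)}N=\lim_{\eta\to0}\frac1\pi\int_I\E\im m_N(E+i\eta)\,dE ,
\]
and this differs from $\int_I\rho_{sc}$ by at most $\delta_N|I|/\pi$.
\end{proof}

Theorem \ref{thm:main} is a consequence of the next inequality. It expresses that the eigenvalues near $E$ are almost invariant in law under translations of order $1/N$. Its proof uses Wigner's theorem, but no local law.

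\begin{proposition}\label{prop}
Under the assumptions of Theorem \ref{thm:main}, for every $\eps>0$ there are $C_\eps$ and $N_\eps$ such that
\begin{equation}\label{eq:prop}
\Big|\E\,\frac1N\tr\varphi'(H)\Big|\le\eps\,\|\tr\varphi(H)\|_2+C_\eps\sup_{\lambda\in\bR}\,(\lambda-E)^2|\varphi'(\lambda)|
\end{equation}
for all $N\ge N_\eps$, all $|E|\le2$, and all smooth $\varphi:\bR\to\bR$ with $\varphi$ and $\varphi'$ bounded.
\end{proposition}

The idea is to move $H$ in the direction $f(H)$, where $f(E)=1$. An eigenvalue at $E$ then moves with unit speed. The cost of the motion, that is, the term produced by integration by parts, is governed by the $H^{1/2}$ norm of $f$. This norm does not control $f(E)$, so the cost can be made as small as we like. An algebraic correction keeps the diagonal of $H$ fixed without changing the speed at $E$.

\medskip

Several ingredients are borrowed. Estimating a density of states by differentiating in the random variables goes back to Wegner \cite{We}, and integration by parts in the entries is also the main tool of \cite{MS}. Localized translations of small cost come from the Mermin--Wagner argument \cite{MW,FP}. They were applied to the two-dimensional Coulomb gas by Lebl\'e \cite{L} and to the one-dimensional log-gas by Chabredier and Lebl\'e \cite{CL}. Cutoffs of small Sobolev norm also underlie proofs of number rigidity \cite{GP,CN}. The bound (\ref{eq:div}) below is a version of the usual $L^2$ estimate for the divergence in Malliavin calculus \cite[Section 1.3]{Nu}. What we add is the vector field (\ref{eq:V}), which allows such an argument to be run on the matrix entries, with no formula for the joint law of the eigenvalues.

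\medskip

We prove Proposition \ref{prop} in Section \ref{sec:prop}, after deducing the theorem from it. Throughout, the constants $C$ and $C_q$ depend only on the laws of the entries, on $p$, and on the subscript.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $K\ge\max(K_0,1)$, let $N$ be large, and put $\theta=K/N$. For $\theta\le\eta\le1$, the difference in (\ref{eq:main}) is at most $C/K$ by (\ref{eq:local}). For $0<\eta<\theta$ we write $y=\lambda-E$ and choose
\[
\varphi(\lambda)=\arctan\frac y\eta-\arctan\frac y\theta=\int_\eta^\theta\frac{y}{y^2+t^2}\,dt .
\]
Since $\varphi'(\lambda)=\frac{\eta}{y^2+\eta^2}-\frac{\theta}{y^2+\theta^2}$, we have
\[
\frac1N\tr\varphi'(H)=\im m_N(E+i\eta)-\im m_N(E+i\theta),\qquad y^2|\varphi'(\lambda)|\le\theta .
\]
Moreover,
\[
\Big|\varphi(\lambda)-\frac{(\theta-\eta)\,y}{y^2+\theta^2}\Big|
=\int_\eta^\theta\frac{|y|}{y^2+t^2}\,\frac{\theta^2-t^2}{y^2+\theta^2}\,dt\le\frac\pi2\,\frac{\theta^2}{y^2+\theta^2}.
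\]
Summing over the eigenvalues gives $|\tr\varphi(H)|\le 3K|m_N(E+i\theta)|$. By (\ref{eq:local}), $\|\tr\varphi(H)\|_2\le CK$. Now apply (\ref{eq:prop}) with $\eps=K^{-2}$, and use (\ref{eq:local}) once more at $E+i\theta$:
\[
\big|\E\im m_N(E+i\eta)-\im m_{sc}(E+i\eta)\big|\le\frac CK+\frac{C_\eps K}N+|m_{sc}(E+i\theta)-m_{sc}(E+i\eta)| .
\]
The last two terms vanish as $N\to\infty$, uniformly in $|E|\le2$ and $0<\eta<\theta$. Since $K$ is arbitrary, (\ref{eq:main}) follows.
\end{proof}

The rate in (\ref{eq:local}) was not important: any bound tending to zero as $N\eta\to\infty$ would do. Neither is the symmetry class. Sections \ref{sec:prop} and \ref{sec:row} apply to real symmetric matrices once the variables $y_{jk}$ are dropped, which halves the dimension of the ball in Lemma \ref{lm:D}. For real symmetric matrices with i.i.d.\ centered entries of variance $1/N$ on and above the diagonal, (\ref{eq:local}) is contained in \cite[Theorem 1.1]{GNT}. Thus Theorem \ref{thm:main} holds for them too, if the entries are subgaussian and satisfy (\ref{eq:ass}). An extension of this kind was anticipated in \cite{MS}.

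\section{Proof of Proposition \ref{prop}}\label{sec:prop}

Fix $L\ge1$ and set $\tau=e^{-L}$. We take $N$ large depending on $L$; all estimates are uniform in $|E|\le2$. The operator norm is denoted by $\|\cdot\|$ and the Hilbert--Schmidt norm by $\|\cdot\|_{\HS}$.

\medskip

\noindent{\it The vector field.} With $y=\lambda-E$, define
\begin{equation}\label{eq:f}
f(\lambda)=\frac1L\int_\tau^1\frac{t}{y^2+t^2}\,dt,\qquad g(\lambda)=1-f(\lambda)=\frac1L\int_\tau^1\frac{y^2}{y^2+t^2}\,\frac{dt}t .
\end{equation}
Then
\begin{equation}\label{eq:g}
\frac{y^2}{1+y^2}\le g(\lambda)\le\min\Big(1,\frac{y^2}{\tau^2}\Big).
\end{equation}
Let $D$ be the diagonal matrix with entries $D_j=1/g(H)_{jj}\ge1$, and let $\Delta=\max_jD_j$. By Lemma \ref{lm:D} below, every moment of $\Delta$ is bounded for large $N$, uniformly in $L$. We set
\begin{equation}\label{eq:V}
V=1-\tfrac12\big(g(H)D+Dg(H)\big).
\end{equation}
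This matrix is Hermitian, and
\begin{equation}\label{eq:Vjk}
V_{jj}=0,\qquad V_{jk}=\tfrac12(D_j+D_k)\,f(H)_{jk}\quad(j\ne k).
\end{equation}
By cyclicity of the trace, $\tr\varphi'(H)-\tr\varphi'(H)V=\tr\varphi'(H)g(H)D$. Hence, by (\ref{eq:g}),
\begin{equation}\label{eq:speed}
\Big|\frac1N\tr\varphi'(H)-\frac1N\tr\varphi'(H)V\Big|\le\frac{\Delta}{\tau^2}\,\sup_\lambda\,(\lambda-E)^2|\varphi'(\lambda)| .
\end{equation}

\medskip

\noindent{\it Integration by parts.} List the $N(N-1)$ variables $x_{jk},y_{jk}$, $j<k$, as $(X_a)$, and write $\partial_a=\partial/\partial X_a$. Then $\partial_aH=N^{-1/2}B_a$, where $B_a$ is $e_je_k^*+e_ke_j^*$ or $i(e_je_k^*-e_ke_j^*)$. The matrices $B_a/\sqrt2$ form an orthonormal basis of the Hermitian matrices with zero diagonal. So $V=\sum_av_aB_a$, where $v_a$ is $\re V_{jk}$ or $\im V_{jk}$, and
\[
\frac1N\tr\varphi'(H)V=\frac1{\sqrt N}\sum_av_a\,\partial_a\tr\varphi(H).
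\]
Put $s=-h'/h$, with $s=0$ where $h=0$, and $\partial_a^*u=s(X_a)u-\partial_au$. We will use
\begin{equation}\label{eq:ibp}
\E\,u\,\partial_aw=\E\,w\,\partial_a^*u .
\end{equation}
By Fubini's theorem, this holds if $u,w$ are $C^1$ in $X_a$ for almost all values of the other variables, and $uw$, $s(X_a)uw$, $u\,\partial_aw$, $w\,\partial_au$ are integrable. These conditions are met in each application below. Indeed, $V$ is smooth wherever every row of $H$ has a nonzero off-diagonal entry, by (\ref{eq:Dbound}). The derivatives of $g(H)$ are bounded, since $f(H)$ is an integral of resolvents. Thus $V$ and its first two derivatives are bounded by a constant, depending on $N$ and $L$, times $\Delta^3$. Integrability then follows from Lemma \ref{lm:D}, (\ref{eq:ass}) and H\"older's inequality.

From (\ref{eq:ibp}) we obtain
\[
\E\,\frac1N\tr\varphi'(H)V=\E\big[W\tr\varphi(H)\big],\qquad W=\frac1{\sqrt N}\sum_a\partial_a^*v_a .
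\]
In view of (\ref{eq:speed}) and the Schwarz inequality, the proposition follows, by choosing $L$ large, once we show that
\begin{equation}\label{eq:claim}
\E\,W^2\le C/L\qquad\text{for all sufficiently large }N .
\end{equation}

For $a\ne b$ the operators $\partial_a$ and $\partial_b^*$ commute, so two applications of (\ref{eq:ibp}) give
\[
\E\,(\partial_a^*v_a)(\partial_b^*v_b)=\E\,v_a\,\partial_b^*(\partial_av_b)=\E\,(\partial_bv_a)(\partial_av_b).
\]
For $a=b$ we use $(\partial_a^*v_a)^2\le2s(X_a)^2v_a^2+2(\partial_av_a)^2$. Therefore
\begin{equation}\label{eq:div}
\E\,W^2\le\frac2N\sum_a\E\,s(X_a)^2v_a^2+\frac2N\sum_{a,b}\E\,(\partial_av_b)^2=:\mathrm{I}+\mathrm{II}.
\end{equation}

\medskip

\noindent{\it The term $\mathrm{I}$.} Define $q$ by $1/p+2/q=1/2$. By (\ref{eq:Vjk}), H\"older's inequality, and Lemmas \ref{lm:D} and \ref{lm:off},
\[
\|s(X_a)v_a\|_2\le\|s(X_a)\|_p\,\|\Delta\|_q\,\max_{j\ne k}\|f(H)_{jk}\|_q\le\frac{C}{L\sqrt N}.
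\]
There are fewer than $N^2$ indices $a$, so $\mathrm{I}\le C/L^2$.

\medskip

\noindent{\it The term $\mathrm{II}$.} We have $\partial_ag(H)=-\partial_af(H)$ and $\partial_aD_j=D_j^2\,\partial_af(H)_{jj}$. Since $\|g(H)\|\le1\le\Delta$, differentiating (\ref{eq:V}) gives
\[
\|\partial_aV\|_{\HS}\le2\Delta^2\,\|\partial_af(H)\|_{\HS}.
\]
In an eigenbasis of $H$, the differential of $H\mapsto f(H)$ multiplies the $(\alpha,\beta)$ entry by $F(\mu_\alpha,\mu_\beta)$, where
\[
F(\lambda,\lambda')=\frac{f(\lambda)-f(\lambda')}{\lambda-\lambda'},\qquad F(\lambda,\lambda)=f'(\lambda).
\]
(For a resolvent $G$ this is the formula $dG=-G\,dH\,G$, and $f(H)$ is an integral of resolvents.) The squared Hilbert--Schmidt norm of this linear map is $\sum_{\alpha,\beta}F(\mu_\alpha,\mu_\beta)^2$. Testing it on the orthonormal family $B_a/\sqrt2$, we find
\[
\sum_a\|\partial_af(H)\|_{\HS}^2\le\frac2N\sum_{\alpha,\beta}F(\mu_\alpha,\mu_\beta)^2 .
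\]
Since $\sum_b(\partial_av_b)^2=\frac12\|\partial_aV\|_{\HS}^2$, Lemma \ref{lm:D} yields
\[
\mathrm{II}\le8\,\E\,\Delta^4S\le C\|S\|_2,\qquad S=\frac1{N^2}\sum_{\alpha,\beta}F(\mu_\alpha,\mu_\beta)^2 .
\]
For fixed $L$, the function $F^2$ is bounded and Lipschitz, uniformly in $E$. By Wigner's theorem, $S$ converges in $L^2$, uniformly in $E$, to
\[
\iint F(\lambda,\lambda')^2\rho_{sc}(\lambda)\rho_{sc}(\lambda')\,d\lambda\,d\lambda'\le\frac1{\pi^2}\iint_{\bR^2}F^2=\frac1{\pi^2}\int|\xi|\,|\widehat f(\xi)|^2\,d\xi .
\]
The equality is Plancherel's theorem, with $\widehat f(\xi)=\int e^{-i\xi\lambda}f(\lambda)\,d\lambda$. By (\ref{eq:f}), $|\widehat f(\xi)|=\frac\pi L\int_\tau^1e^{-t|\xi|}\,dt$. The right-hand side therefore equals
\[
\frac2{L^2}\int_\tau^1\!\!\int_\tau^1\frac{dt\,dt'}{(t+t')^2}\le\frac2{L^2}\int_\tau^1\frac{dt}t=\frac2L .
\]
Thus $\mathrm{II}\le C/L$ for large $N$. This proves (\ref{eq:claim}), and with it Proposition \ref{prop}. \qed

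\section{Expectations over a single row}\label{sec:row}

It remains to prove the two moment bounds used above. We need two standard facts about independent, centered, subgaussian variables \cite[Sections 2.5, 2.6 and 4.4]{V}. First, each moment of $\|H\|$ is bounded uniformly in $N$. Second, for deterministic $c_l$ and $q\ge1$,
\begin{equation}\label{eq:khin}
\Big\|\sum_lh_{jl}\,c_l\Big\|_q\le C_q\Big(\frac1N\sum_l|c_l|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lm:D}
For $q\ge1$ we have $\|\Delta\|_q\le C_q$ for all $L\ge1$, $|E|\le2$ and $N\ge2q+2$.
\end{lemma}

\begin{proof}
Let $r_j=\sum_{k\ne j}|h_{jk}|^2\le((H-E)^2)_{jj}$. By (\ref{eq:g}), $g(H)\ge(H-E)^2/(1+\|H-E\|^2)$, and so
\begin{equation}\label{eq:Dbound}
\Delta\le\frac{1+\|H-E\|^2}{\min_jr_j}.
\end{equation}
The density $h$ is bounded by $\int|h'|<\infty$. The event $r_j\le u$ confines $2(N-1)$ independent variables with this density to a ball of radius $\sqrt{Nu}$. The ball has volume $(\pi Nu)^{N-1}/(N-1)!\le(Cu)^{N-1}$. By a union bound and $N\le2^{N-1}$,
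\[
\P\big(\min_jr_j\le u\big)\le(Cu)^{N-1}.
\]
Hence $\E(\min_jr_j)^{-2q}\le C_q$ for $N-1\ge2q+1$. Now apply the Schwarz inequality to (\ref{eq:Dbound}).
\end{proof}

\begin{lemma}\label{lm:off}
Let $q\ge2$ and $L\ge1$. If $N$ is large enough, depending on $q$ and $L$, then $\|f(H)_{jk}\|_q\le C_q/(L\sqrt N)$ for all $j\ne k$ and $|E|\le2$.
\end{lemma}

\begin{proof}
Let $z=E+it$ with $\tau\le|t|\le1$, and let $G=(H-z)^{-1}$. Let $R$ be the resolvent of the minor of $H$ without row and column $j$, and let $\bw=(h_{lj})_{l\ne j}$, which is independent of $R$. The Schur complement formulas read
\[
\frac1{G_{jj}}=h_{jj}-z-\bw^*R\,\bw,\qquad G_{jk}=-G_{jj}\sum_{l\ne j}h_{jl}R_{lk}.
\]
Given $R$, the variable $\bw^*R\,\bw$ has mean $N^{-1}\tr R$ and variance at most $CN^{-2}\|R\|_{\HS}^2\le C/(N\tau^2)$. By interlacing and Wigner's theorem, $N^{-1}\tr R\to m_{sc}(z)$ in probability. Hence $1/G_{jj}\to-z-m_{sc}(z)=1/m_{sc}(z)$ in probability, uniformly in $j$ and $z$. Since $|G_{jj}|\le1/\tau$ and $|m_{sc}|\le1$, it follows that $\|G_{jj}\|_{2q}\le2$ for large $N$. The same argument, applied to the minor, gives $\|R_{kk}\|_q\le2$.

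Now $\sum_l|R_{lk}|^2=(\im R_{kk})/t\le|R_{kk}|/|t|$. Using H\"older's inequality, and (\ref{eq:khin}) conditionally on $R$, we get
\[
\|G_{jk}\|_q\le\|G_{jj}\|_{2q}\,\Big\|\sum_{l\ne j}h_{jl}R_{lk}\Big\|_{2q}\le\frac{C_q\,\|R_{kk}\|_q^{1/2}}{\sqrt{N|t|}}\le\frac{C_q}{\sqrt{N|t|}} .
\]
The lemma follows because $f(H)=\frac1{2iL}\int_\tau^1\big(G(E+it)-G(E-it)\big)\,dt$ and $\int_0^1t^{-1/2}\,dt=2$.
\end{proof}

\end{document}
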